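# A short proof of decay for viscous surface waves without surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take a layer of viscous incompressible fluid over a rigid bottom, driven by gravity, with no surface tension on its free top. Guo and Tice proved that small disturbances exist for all time and decay, algebraically in the horizontally infinite case and almost exponentially in the periodic case. We give a short proof of both theorems, with the original hypotheses, norms and rates, including the construction of the solution. The proof rests on: (1) a solenoidal velocity, which places the weak problem in a fixed space; (2) a single Lyapunov functional at the level of the physical energy, which replaces the second tier of energy estimates; (3) interpolation in the periodic case, and Duhamel's formula at each frequency in the infinite case.

## 1. Introduction

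### 1.1. Presentation of the problem

**Formulation in Eulerian coordinates.** The fluid occupies $\Omega(t)=\{y\in\Sigma\times\mathbb R: -b(y_h)<y_3<\eta(y_h,t)\}$, where the subscript $h$ denotes horizontal components. In the *infinite case*, $\Sigma=\mathbb R^2$ and $b>0$ is constant. In the *periodic case*, $\Sigma=(L_1\mathbb T)\times(L_2\mathbb T)$ and $0<b\in C^\infty(\Sigma)$.

Write $D$ for the horizontal gradient, $\mathcal N=(-D\eta,1)$, $\mathbb Du=\nabla u+\nabla u^T$ and $S(p,u)=pI-\mathbb Du$. With viscosity and gravity scaled to one, the equations are
$$
\begin{cases}
\partial_tu+u\cdot\nabla u+\operatorname{div}S(p,u)=0,\quad \operatorname{div}u=0&\text{in }\Omega(t),\\
S(p,u)\mathcal N=\eta\mathcal N,\quad \partial_t\eta=u\cdot\mathcal N&\text{on }\{y_3=\eta\},\\
u=0&\text{on }\Sigma_b=\{y_3=-b\}.
\end{cases}\tag{1.1}
$$

**Geometric form of the equations.** Let $\Omega=\{-b<x_3<0\}$, and identify its top with $\Sigma$. Let $\bar\eta=e^{x_3|D|}\eta$ be the harmonic extension of $\eta$, and set
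$$
\vartheta=(1+x_3/b)\bar\eta,\qquad \Phi=x+\vartheta e_3,\qquad J=1+\partial_3\vartheta,\qquad \mathcal A=(\nabla\Phi)^{-T}.
$$
A subscript $\mathcal A$ means that $\partial_i$ is replaced by $\mathcal A_{ij}\partial_j$. After composition with $\Phi$, (1.1) becomes
$$
\begin{cases}
\partial_tu-J^{-1}\partial_t\vartheta\,\partial_3u+u\cdot\nabla_{\mathcal A}u+\operatorname{div}_{\mathcal A}S_{\mathcal A}(p,u)=0,\quad \operatorname{div}_{\mathcal A}u=0&\text{in }\Omega,\\
S_{\mathcal A}(p,u)\mathcal N=\eta\mathcal N,\quad \partial_t\eta=u\cdot\mathcal N&\text{on }\Sigma,\\
u=0&\text{on }\Sigma_b.
\end{cases}\tag{1.2}
$$

### 1.2. Main results

Fix an integer $N\ge3$ and put $n=2N$. We write $\|\cdot\|_s$ for the $H^s$ norm on $\Omega$ or $\Sigma$, and
$$
|f|_k=\sum_{2j\le k}\|\partial_t^jf\|_{k-2j}
$$
for the parabolic norm at a fixed time. Define
$$
\mathcal E=|u|_{2n}^2+|p|_{2n-1}^2+|\eta|_{2n}^2,\qquad \mathcal F=\|\eta\|_{2n+1/2}^2,
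$$
$$
\begin{aligned}
\mathcal D={}&|u|_{2n+1}^2+\|\nabla p\|_{2n-1}^2+\sum_{j=1}^{n-1}\|\partial_t^jp\|_{2n-2j}^2\\
&+\|D\eta\|_{2n-3/2}^2+\|\partial_t\eta\|_{2n-1/2}^2+\sum_{j=2}^{n+1}\|\partial_t^j\eta\|_{2n-2j+5/2}^2 .
\end{aligned}
$$
A *solution on $[0,T]$* solves (1.2), has $\inf J>0$ and $\int_0^T\mathcal D<\infty$, and is continuous in time in each norm appearing in $\mathcal E+\mathcal F$.

Through the equations, the data $(u_0,\eta_0)$ determine $\partial_t^ju(0)$ and $\partial_t^j\eta(0)$ for $j\le n$, and $\partial_t^jp(0)$ for $j<n$. We call the data *compatible* if:

- these values satisfy (1.2), differentiated $j$ times in $t$, for every $j<n$;
- $\partial_t^n(J\mathcal A^Tu)(0)$ is divergence free, with zero normal trace on $\Sigma_b$.

This is what the construction and the compatibility conditions of [GT, §2.5.2] provide.

For the infinite case, let $\mathcal I_\lambda=|D|^{-\lambda}$, and for $m=1,2$ set
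$$
\mathcal E_{7,m}=\|D^mu\|_0^2+\|\nabla^{m+1}u\|_{13-m}^2+\|\nabla^mp\|_{13-m}^2+\|D^m\eta\|_{14-m}^2+|\partial_tu|_{12}^2+|\partial_tp|_{11}^2+|\partial_t\eta|_{12}^2 .
$$

**Theorem 1.1.** *In the infinite case, let $N=5$ and $0<\lambda<1$. There is $\kappa>0$ such that compatible data with*
$$
\mathcal Z_0:=\mathcal E(0)+\mathcal F(0)+\|\mathcal I_\lambda u_0\|_0^2+\|\mathcal I_\lambda\eta_0\|_0^2<\kappa
$$
*generate a unique solution on $[0,\infty)$. It satisfies*
$$
\sup_{t\ge0}\Big[\mathcal E+\|\mathcal I_\lambda u\|_0^2+\|\mathcal I_\lambda\eta\|_0^2+\frac{\mathcal F}{1+t}+\sum_{m=1}^2(1+t)^{m+\lambda}\mathcal E_{7,m}\Big]+\int_0^\infty\big(\mathcal D+\|\mathcal I_\lambda u\|_1^2\big)\le C\mathcal Z_0,
$$
$$
\sup_{t\ge0}\Big[(1+t)^{1+\lambda}\big(\|u\|_2^2+\|\eta\|_{L^\infty}^2\big)+\sum_{j=0}^1(1+t)^{j+\lambda}\|D^j\eta\|_0^2\Big]\le C\mathcal Z_0,
$$
*and $(1+t)^{2+\rho}\|u(t)\|_{C^2}^2\le C(\rho)\mathcal Z_0$ for $0\le\rho<\lambda$.*

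**Theorem 1.2.** *In the periodic case, let $N\ge3$. There is $\kappa>0$ such that compatible data with $\int_\Sigma\eta_0=0$ and $\mathcal Z_0:=\mathcal E(0)+\mathcal F(0)<\kappa$ generate a unique solution on $[0,\infty)$. It satisfies*
$$
\sup_{t\ge0}\Big[\mathcal E+\frac{\mathcal F}{1+t}+(1+t)^{4N-8}\big(|u|_{2N+4}^2+|p|_{2N+3}^2+|\eta|_{2N+4}^2\big)\Big]+\int_0^\infty\big(\mathcal D+\|p\|_0^2+\|\eta\|_0^2\big)\le C\mathcal Z_0 .
$$

**Remark 1.3.** Up to equivalence of norms, these are Theorems 1.2.2 and 1.2.8 of [GT]. No result of [GT] is used, not even its local theorem. Section 3 proves the local statement we need. It omits the bounds on $\partial_t^{2N+1}u$ and $\partial_t^{2N}p$ stated in that local theorem, which appear in neither global theorem.

The proof has three ingredients.

**A solenoidal unknown.** The field $v=J\mathcal A^Tu$ satisfies $\operatorname{div}v=0$ and $\partial_t\eta=v_3$ exactly. It has one spatial derivative less than $u$. We therefore use it only for time derivatives and for decay, where the loss is harmless.

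**One Lyapunov functional.** Adding a cross term to the physical energy makes it dissipate $\|v\|_1^2+\|D\eta\|_{-3/2}^2$. On the torus, this and the top-order bound give decay of the physical energy like $t^{-8N}$. Interpolation then gives exactly the rate $4N-8$.

**Duhamel's formula.** Over a flat bottom, the same inequality holds at each horizontal frequency. The quadratic terms already decay at the fastest rate required, so we never need to track how many horizontal derivatives they carry.

### 1.3. Comparison to earlier work

Beale [B1] proved local existence. In [B2] he introduced both $\Phi$ and the solenoidal unknown, for the problem with surface tension. Its decay was studied by Fourier methods in [BN]. Without surface tension, Hataya [H] treated a flat periodic bottom, and Hataya and Kawashima [HK] announced a result for the infinite layer.

Guo and Tice [GT] let $\mathcal F$ grow linearly and offset this growth by the decay of low norms. We keep that idea. We also follow them in estimating time derivatives geometrically and recovering spatial derivatives from the Stokes system.

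Their decay proof uses a second hierarchy of differentiated energies, dissipations and comparison theorems. In the infinite case it also needs minimal derivative counts and a long interpolation bootstrap. Wu [Wu] shortened this argument by redefining the hierarchy. Wang [Wa] refined the hierarchy to remove the low-frequency hypothesis, allowing the top norms to grow and relying on the local theory of [GT]. Gui [G] used a Lagrangian two-tier method to weaken the compatibility hypotheses. We do not recover the extensions in [Wa] or [G].

The proof below has no second hierarchy. It also needs no time-dependent function spaces, no contraction estimate for the nonlinear problem, no energy near the curved bottom, and no local theory for $\mathcal I_\lambda$.

Several of its devices are known:

- Correcting the energy by a solenoidal extension of the surface displacement is the generalized energy method of Padula and Solonnikov [PS, So].
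- Tice and Zbarsky [TZ] found the frequency-dependent decay of the linearized problem. Their work is the closest antecedent of Lemma 2.4.
- Trading derivatives for decay at high frequency is standard for systems with regularity loss [IHK].
- A solenoidal flux and a modified energy also appear in Yu's work on capillary films [Y].

What we add is that this undifferentiated inequality suffices for the full nonlinear theorems.

### 1.4. Definitions and terminology

Constants may depend on $\Omega$, $N$ and $\lambda$, but not on $T$ or the data. We write $\langle t\rangle=1+t$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\Lambda=(1+|D|^2)^{1/2}$.

In a space-time derivative $\partial^\alpha$, each $\partial_t$ counts twice towards $|\alpha|$. We set
$$
|f|_{k,\infty}=\sum_{|\alpha|\le k}\|\partial^\alpha f\|_{L^\infty},\qquad [f]_k=|f|_k+|\nabla f|_k .
$$
For even $k$ we have $[f]_k\simeq|f|_{k+1}$. Finally,
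$$
V=\{\varphi\in H^1(\Omega):\operatorname{div}\varphi=0,\ \varphi|_{\Sigma_b}=0\},\qquad a(v,\varphi)=\tfrac12\int_\Omega\mathbb Dv:\mathbb D\varphi ,
$$
and $V_0$ is the closure of $V$ in $L^2$. The tools A.1–A.6 are collected in the appendix.

## 2. Preliminaries for the a priori estimates

To treat existence and the a priori estimates together, we let a given field $w$ move the surface:
$$
\partial_t\eta=w\cdot\mathcal N=\tilde w_3\ \text{ on }\Sigma,\qquad \tilde w:=J\mathcal A^Tw=(Jw_h,\ w_3-D\vartheta\cdot w_h).\tag{2.1}
$$
With $\beta=\tilde w-\partial_t\vartheta\,e_3$, we then consider the linear system
$$
\begin{cases}
J\partial_tu+\beta\cdot\nabla u+\operatorname{div}\big(S_{\mathcal A}(p,u)J\mathcal A\big)=0,\quad\operatorname{div}(J\mathcal A^Tu)=0&\text{in }\Omega,\\
S_{\mathcal A}(p,u)\mathcal N=\eta\mathcal N\ \text{ on }\Sigma,\qquad u=0\ \text{ on }\Sigma_b .
\end{cases}\tag{2.2}
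$$
Since $\partial_j(J\mathcal A_{ij})=0$, the case $w=u$ is exactly (1.2). Throughout this section we assume
$$
|w|_{2n}+\|\eta\|_{2n}\le\delta,\tag{2.3}
$$
with $\delta$ below a small universal threshold. We write
$$
\mu=|w|_{2n+1}+\mathcal F^{1/2}\|w\|_{L^\infty},\qquad \mathcal K=\|u\|_{W^{1,\infty}}^2+\|p-\bar\eta\|_{L^\infty}^2 .
$$

### 2.1. Estimates of the coefficients

**Lemma 2.1.** *For odd $k\le2n-1$ and any function $h$,*
$$
|\vartheta|_{2n}+|\partial_t\vartheta|_{2n-1}+|\tilde w|_{2n-1}\lesssim\delta,\qquad|\partial_t\bar\eta|_k\lesssim|w|_k,\tag{2.4}
$$
$$
|h\nabla^2\vartheta|_{2n-1}\lesssim\delta|h|_{2n-1}+\mathcal F^{1/2}\|h\|_{L^\infty},\tag{2.5}
$$
$$
\|\tilde w\|_{2n}+|\partial_t\tilde w|_{2n-1}\lesssim\mu .\tag{2.6}
$$
*Estimate (2.5) also holds with $\|\cdot\|_{2n-1}$ in place of $|\cdot|_{2n-1}$.*

*Proof.* By (2.1), the trace theorem and A.1,
$$
\|\partial_t^{j+1}\bar\eta\|_s\lesssim\|\partial_t^{j+1}\eta\|_{s-1/2}\lesssim\|\partial_t^j\tilde w\|_s\qquad(s\ge1).\tag{2.7}
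$$
For odd $k\le 2n-1$, A.5 then gives $|\partial_t\bar\eta|_k\lesssim|\tilde w|_k\lesssim(1+|\vartheta|_{2n})|w|_k$. Hence $|\vartheta|_{2n}\lesssim\delta+\delta|\vartheta|_{2n}$. The left side is finite by induction on the number of time derivatives, so (2.4) follows.

For (2.5), expand by Leibniz's rule into terms $\partial^\alpha\nabla^2\vartheta\,\partial^{\alpha'}h$. If $|\alpha|\le2n-4$, put the first factor in $L^\infty$. Otherwise $|\alpha'|\le2$, and we put the second factor in $L^\infty$. By (2.4), the first factor is $O(\delta)$ except in the term $h\nabla^{2n+1}\vartheta$. This proves (2.5), and with it $\|\tilde w\|_{2n}\lesssim\mu$.

Next, (2.4) gives $|\partial_t\tilde w|_{2n-2}\lesssim|w|_{2n}$. Then (2.7) gives $|\partial_t\nabla\vartheta|_{2n-1}\lesssim|\tilde w|_{2n}\lesssim\mu$. One more use of A.5 bounds $|\partial_t\tilde w|_{2n-1}$. ∎

### 2.2. The perturbed linear form

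Let $q=p-\bar\eta$. Since $\mathcal N=J\mathcal Ae_3$ on $\Sigma$, system (2.2) reads
$$
\begin{cases}
\partial_tu+\operatorname{div}\big(S(q,u)-G^3\big)=G^1-\nabla\bar\eta,\quad\operatorname{div}u=G^2&\text{in }\Omega,\\
\big(S(q,u)-G^3\big)e_3=0\ \text{ on }\Sigma,\qquad u=0\ \text{ on }\Sigma_b,
\end{cases}\tag{2.8}
$$
where
$$
G^1=(1-J)\partial_tu-\beta\cdot\nabla u+(I-J\mathcal A)\nabla\bar\eta,\quad G^2=(I-J\mathcal A)_{ij}\partial_ju_i,\quad G^3=S(q,u)-S_{\mathcal A}(q,u)J\mathcal A .
$$
Define
$$
Y_k=|u|_k+[q]_{k-2}+|\nabla\bar\eta|_{k-2},\qquad\Gamma_k=|G^1|_{k-2}+[G^2]_{k-2}+[G^3]_{k-2},
$$
and abbreviate $Y=Y_{2n+1}$, $\Gamma=\Gamma_{2n+1}$.

**Lemma 2.2.** *Let $4\le k\le2n+1$, $l=\lfloor k/2\rfloor$ and $i\in\{0,1\}$. Then*
$$
|\partial_t^iu|_{k-2i}+[\partial_t^iq]_{k-2i-2}\lesssim\|\partial_t^lu\|_{k-2l}+|\partial_t^i\nabla\bar\eta|_{k-2i-2}+\Gamma_k .\tag{2.9}
$$
*Moreover,*
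$$
\Gamma_k\lesssim\delta Y_k\quad(k\le2n),\qquad\Gamma\lesssim\delta Y+(\mathcal K\mathcal F)^{1/2}.\tag{2.10}
$$

*Proof.* For $j<l$, apply $\partial_t^j$ to (2.8) and use A.2:
$$
\|\partial_t^ju\|_{k-2j}+\|\partial_t^jq\|_{k-2j-1}\lesssim\|\partial_t^{j+1}u\|_{k-2j-2}+\|\partial_t^j\nabla\bar\eta\|_{k-2j-2}+\Gamma_k .
$$
Chaining these from $j=l-1$ down to $j=i$ gives (2.9).

The coefficients in $G^1$ are $O(\delta)$ in $|\cdot|_{2n-1}$, so A.5 bounds $G^1$. The entries of $G^2$ and $G^3$ are sums of terms $c(\nabla\vartheta)h$, where $c$ is analytic, $c(0)=0$, and $h$ is $q$ or an entry of $\nabla u$. Here A.5 bounds everything except $c'(\nabla\vartheta)\,h\nabla^2\vartheta$ in the norm $|\cdot|_{2n-1}$. That term occurs only for $k=2n+1$, and (2.5) covers it. ∎

### 2.3. The solenoidal form

Let $M=(J\mathcal A^T)^{-1}$, $B=JM^TM$ and $v=M^{-1}u\in V$. Testing (2.2) with $M\varphi$ gives
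$$
\int_\Omega B\partial_tv\cdot\varphi+a(v,\varphi)+\int_\Sigma\eta\varphi_3=\mathfrak r(v,\varphi)\qquad(\varphi\in V),\tag{2.11}
$$
where
$$
\mathfrak r(v,\varphi)=a(v,\varphi)-\tfrac12\int_\Omega J\,\mathbb D_{\mathcal A}(Mv):\mathbb D_{\mathcal A}(M\varphi)-\int_\Omega\big(J\partial_tM\,v+\beta\cdot\nabla(Mv)\big)\cdot M\varphi .
$$
The space $V$ does not depend on time. So for $j\le n$, the field $y=\partial_t^jv$ satisfies
$$
\int_\Omega B\partial_ty\cdot\varphi+a(y,\varphi)+\int_\Sigma\partial_t^j\eta\,\varphi_3=\langle r_j,\varphi\rangle,\qquad r_j=\partial_t^j\big(\mathfrak r(v,\cdot)\big)-[\partial_t^j,B]\partial_tv .\tag{2.12}
$$
For $j=n$, the first term is understood as in A.3.

**Lemma 2.3.** *We have $|\mathfrak r(v,\varphi)|\lesssim\delta\|v\|_1\|\varphi\|_1$ and $\|B-I\|_{L^\infty}+\|\partial_tB\|_{L^\infty}\lesssim\delta$. For any field $v$, with $u=Mv$ and $\mathcal S=\sum_{j\le n}\|\partial_t^jv\|_1$,*
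$$
\|r_j\|_{V^*}\lesssim\delta\mathcal S+\mu\big(\|v\|_1+\|\partial_tv\|_0\big)\qquad(j\le n),\tag{2.13}
$$
$$
\sum_{j\le n}\|\partial_t^ju\|_1\lesssim\mathcal S+\mu\|v\|_1,\qquad\sum_{j\le n}\|\partial_t^ju\|_0\lesssim\sum_{j\le n}\|\partial_t^jv\|_0+\delta\|u\|_2 .\tag{2.14}
$$

*Proof.* Regard $z=(\vartheta,\partial_t\vartheta,\tilde w)$ as a point of $H^3\times H^1\times H^1$. Recall that $H^2$ is an algebra that multiplies $H^1$, and that $H^1\subset L^4$. It follows that $M-I\in H^2$, $B-I\in H^2$, and the bilinear form $\mathfrak r$ on $H^1$ are analytic functions of $z$ near $0$. All three vanish at $z=0$.

By (2.4), $\|\partial_t^iz\|\lesssim\delta$ for $i<n$. By (2.6) and (2.7), $\|\partial_t^nz\|\lesssim\mu$. So the $i$-th time derivatives of $M-I$, $B-I$ and $\mathfrak r$ are $O(\delta)$ for $i<n$, and $O(\delta+\mu)$ for $i=n$.

The claims now follow from Leibniz's rule. For the last one, use also $\|\partial_t^nM\|_0\lesssim\delta$, from (2.4), and $\|v\|_{L^\infty}\lesssim\|u\|_2$. ∎

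### 2.4. A Lyapunov functional

Let $b_-=\min b$, and fix $\psi\in C_c^\infty(-b_-/2,b_-/2)$ with $\psi(0)=1$. For $h:\Sigma\to\mathbb R^2$ define
$$
Rh=\big(-\Lambda\psi'(x_3\Lambda)h,\ \ \psi(x_3\Lambda)\,D\cdot h\big).
$$
This field is divergence free and supported in $\{x_3>-b_-/2\}$, and $R$ commutes with $\Lambda$. By Plancherel's theorem,
$$
(Rh)_3|_\Sigma=D\cdot h,\qquad\|Rh\|_0\lesssim\|h\|_{1/2},\qquad\|Rh\|_1\lesssim\|h\|_{3/2}.\tag{2.15}
$$
Put $Q\eta=-R\Lambda^{-3}D\eta$.

**Lemma 2.4.** *Let $B$ be symmetric, with $\|B-I\|_{L^\infty}+\|\partial_tB\|_{L^\infty}$ small. Suppose that $v(t)\in V$, that $\partial_t\eta=v_3$ on $\Sigma$, and that*
$$
\int_\Omega B\partial_tv\cdot\varphi+a(v,\varphi)+\int_\Sigma\eta\varphi_3=\langle f,\varphi\rangle\qquad(\varphi\in V).
$$
*For a small universal $\varepsilon>0$, the functional*
$$
\mathcal L=\int_\Omega Bv\cdot v+\|\eta\|_0^2+\varepsilon\int_\Omega Bv\cdot Q\eta
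$$
*is comparable to $\|v\|_0^2+\|\eta\|_0^2$ and satisfies*
$$
\mathcal L'+c\big(\|v\|_1^2+\|D\eta\|_{-3/2}^2\big)\le C\|f\|_{V^*}^2 .\tag{2.16}
$$

*Proof.* By (2.15),
$$
\int_\Sigma\eta\,(Q\eta)_3=\|D\eta\|_{-3/2}^2,\qquad\|Q\eta\|_1\lesssim\|D\eta\|_{-3/2},\qquad\|Q\partial_t\eta\|_0\lesssim\|v\|_1 .
$$
The second bound gives the comparability. Taking $\varphi=v$ and using Korn's inequality gives
$$
\frac d{dt}\Big(\int_\Omega Bv\cdot v+\|\eta\|_0^2\Big)+c\|v\|_1^2\le C\|f\|_{V^*}^2 .
$$
Taking $\varphi=Q\eta$ gives
$$
\frac d{dt}\int_\Omega Bv\cdot Q\eta+\tfrac12\|D\eta\|_{-3/2}^2\le C\big(\|v\|_1^2+\|f\|_{V^*}^2\big).
$$
Add $\varepsilon$ times the second inequality to the first. ∎

## 3. Local well-posedness

### 3.1. Existence

**Proposition 3.1.** *There are $\kappa_0,c_0>0$ such that compatible data with $\mathcal E(0)\le\kappa_0$ and $\mathcal F(0)<\infty$ generate a solution on $[0,T]$, where $T=c_0/(1+\mathcal F(0))$.*

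*Proof.* **Step 1: the set of velocities.** Fix a small universal $\sigma>0$, and take $\kappa_0\le\sigma^2$ and $c_0\le1$. Let $\mathcal C$ be the set of fields $w$ with $\partial_t^jw(0)=\partial_t^ju(0)$ for $j<n$ and
$$
\operatorname*{ess\,sup}_{[0,T]}|w|_{2n}^2+\int_0^T|w|_{2n+1}^2\le\sigma^2 .
$$
It is a closed, bounded, convex subset of the separable Hilbert space $\{\int_0^T|w|_{2n+1}^2<\infty\}$.

It is nonempty if $\kappa_0$ is small. To see this, extend the data to $\Sigma\times\mathbb R$, choose $\psi_j\in C_c^\infty(\mathbb R)$ with $\psi_j^{(i)}(0)=\delta_{ij}$, and take
$$
w=\sum_{j<n}\psi_j\big(t(1-\Delta)\big)(1-\Delta)^{-j}\partial_t^ju(0).
$$
By Plancherel's theorem, both of its norms are $O(\mathcal E(0)^{1/2})$.

Given $w\in\mathcal C$, solve (2.1) by A.4. Then $\|\eta\|_{2n}\lesssim\sigma$ and $\mathcal F_*:=\sup\mathcal F\lesssim1+\mathcal F(0)$. Thus (2.3) holds with $\delta=C\sigma$, and we have $T\mathcal F_*\lesssim1$ and $\int_0^T\mu^2\lesssim\delta^2$. Also, $\partial_t^j\eta(0)$ takes the prescribed value for $j\le n$.

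**Step 2: temporal regularity.** Let $v^j$ be the value of $\partial_t^j(J\mathcal A^Tu)(0)$ computed from the data. By compatibility and A.1, $v^j\in V$ for $j<n$ and $v^n\in V_0$.

For $y\in L^2(0,T;V)$, define $v$ by $\partial_t^nv=y$ and $\partial_t^jv(0)=v^j$ for $j<n$. Compute $r_n$ from this $v$, and use A.3 to solve (2.12) with $j=n$ and initial value $v^n$. This defines an affine map of $L^2(0,T;V)$, whose Lipschitz constant is $O(\delta)$ by (2.13). Its fixed point satisfies
$$
\sup_{[0,T]}\sum_{j\le n}\|\partial_t^jv\|_0^2+\int_0^T\mathcal S^2\lesssim\mathcal E(0)+T\sigma^2 .\tag{3.1}
$$
The difference of the two sides of (2.11) has vanishing $n$-th time derivative. By compatibility, its lower derivatives vanish at $t=0$. So (2.11) holds, and $u=Mv\in H^n(0,T;H^1)$ attains the data.

**Step 3: spatial regularity.** We claim that for $i=1,\dots,n$ there is $q$ such that (2.8) holds and
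$$
(u,q)\in H^{n-i}(0,T;H^{2i+1}\times H^{2i}).\tag{3.2}
$$
Suppose $u\in H^{n-i+1}(0,T;H^{2i-1})$. Then $g=-J\partial_tu-J\mathcal A\nabla\bar\eta$ lies in $H^{n-i}(0,T;H^{2i-1})$. Regard $g$ as given, and consider the stationary problem
$$
\operatorname{div}\big(S(q,u)-G^3\big)+\beta\cdot\nabla u=g,\qquad\operatorname{div}u=G^2,
$$
with the boundary conditions of (2.8).

For $i<n$ and $j\le n-i$, (2.4) gives $\|\partial_t^j\nabla\vartheta\|_{2i}+\|\partial_t^j\beta\|_{2i-1}\lesssim\delta$. So on the space (3.2), this problem is an $O(\delta)$ perturbation of the isomorphism A.2. By (2.5), the same is true for $i=n$ if we use the equivalent spatial norm
$$
\|u\|_{2n+1}+\|q\|_{2n}+\delta^{-1}\mathcal F_*^{1/2}\big(\|u\|_3+\|q\|_2\big).
$$
A Neumann series therefore solves the problem in the space (3.2). Its weak form on $V$ is an $O(\delta)$ perturbation of $a$, hence coercive, so the velocity found coincides with $u$. This proves the claim by induction.

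By A.1, $\partial_t^ju$ and $\partial_t^jw$ are continuous in $H^{2n-2j}$ for $j<n$. By (2.1), $\partial_t^j\bar\eta$ is then continuous in $H^{2n+1-2j}$ for $1\le j\le n$. Since $\partial_t^nv$ is continuous in $L^2$, so is $\partial_t^nu$. Finally, (2.2) expresses $\nabla p$ and $p|_\Sigma$ through these quantities. So $p$ has the required continuity and attains its data.

**Step 4: the fixed point.** By (2.4),
$$
\int_0^T|\nabla\bar\eta|_{2n-1}^2\lesssim T\sigma^2,\qquad\sup_{[0,T]}|\nabla\bar\eta|_{2n-2}^2\lesssim\mathcal E(0)+T^2\sigma^2 .
$$
Apply Lemma 2.2, (2.14) and (3.1), first with $k=2n$ and then with $k=2n+1$. Since $\mathcal K\lesssim Y_{2n}^2$,
$$
\sup Y_{2n}^2\lesssim\mathcal E(0)+T\sigma^2,\qquad\int_0^TY^2\lesssim\mathcal E(0)+T\sigma^2+\Big(\int_0^T\mu^2+T\mathcal F_*\Big)\sup Y_{2n}^2 .
$$
So $w\mapsto u$ maps $\mathcal C$ to itself when $\kappa_0$ and $c_0$ are small.

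Suppose $w_k\rightharpoonup w$ in $\mathcal C$. The uniform bounds and Rellich's theorem on bounded sets let us pass to the limit in (2.1) and (2.2) along subsequences. Both limit problems have unique solutions, by A.4 and by testing (2.11) with a difference of solutions. Thus the map is weakly continuous on the weakly compact, metrizable, convex set $\mathcal C$. The Schauder–Tychonoff theorem gives a fixed point $w=u$, which solves (1.2).

Finally, (2.4), (2.6), (2.7) and the trace theorem show that whenever $w=u$,
$$
\mathcal D\lesssim Y^2+\mu^2\lesssim Y^2+\mathcal K\mathcal F.\tag{3.3}
$$
Hence $\int_0^T\mathcal D<\infty$. ∎

### 3.2. Uniqueness

**Proposition 3.2.** *A solution with $\sup\mathcal E$ small coincides with any triple that solves (1.2) with the same data and has $\sup\mathcal E<\infty$ and $\inf J>0$.*

*Proof.* Write the two solutions in Eulerian form as $(u^i,p^i,\eta^i)$ on $\Omega^i(t)$, the first being the small one. Extend $u^2_h$ and $p^2$ above the graph of $\eta^2$ by higher-order reflection. Extend $u^2_3$ by the formula $u_3^2=-\int_{-b}^{y_3}D\cdot u_h^2$. The extended $u^2$ is solenoidal. The residual $r$ of its momentum equation is Lipschitz in $y$ and vanishes on $\Omega^2(t)$.

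Let $\zeta=\eta^1-\eta^2$, and on $\Omega^1(t)$ let $U=u^1-u^2$ and $\pi=p^1-p^2$. Then
$$
\partial_tU+u^1\cdot\nabla U+U\cdot\nabla u^2+\operatorname{div}S(\pi,U)=-r,\qquad\operatorname{div}U=0,\qquad|r|\lesssim|\zeta| .
$$
Subtracting the boundary conditions gives, on the graph of $\eta^1$,
$$
S(\pi,U)\mathcal N^1=c_1\zeta+c_2D\zeta,\qquad\partial_t\zeta+c_3\cdot D\zeta=U\cdot\mathcal N^1+c_4\zeta .
$$
The $c_i$ are bounded and Lipschitz, so they multiply $H^{\pm1/2}(\Sigma)$.

For $t\le1$, with constants depending on the two solutions, A.4 gives $\|\zeta(t)\|_{1/2}^2\lesssim t\int_0^t\|U\|_1^2$. The energy identity and Korn's inequality give
$$
\frac d{dt}\|U\|_0^2+c\|U\|_1^2\lesssim\|U\|_0^2+\|\zeta\|_{1/2}^2 .
$$
So $U$ and $\zeta$ vanish on a short time interval, and then so does $\pi$. The length of this interval is uniform, so we may iterate. ∎

## 4. Boundedness at the top level

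From now on $w=u$, so that $\partial_t\eta=v_3$ on $\Sigma$. This section covers both geometries. Set
$$
\Theta_0(T)=\sup_{[0,T]}\mathcal E+\int_0^TY^2+\sup_{[0,T]}\frac{\mathcal F}{\langle t\rangle}.
$$

**Proposition 4.1.** *Fix $\gamma>0$. Suppose that $\Theta_0(T)\le\Theta$ with $\Theta$ small, and that $\mathcal K\lesssim\Theta\langle t\rangle^{-2-\gamma}$ on $[0,T]$. Then*
$$
\Theta_0(T)+\int_0^T\mathcal D\lesssim\mathcal E(0)+\mathcal F(0)+\Theta^{3/2}.
$$

*Proof.* Section 2 applies with $\delta=C\Theta^{1/2}$. The hypotheses and (2.10) give
$$
\int_0^T\mathcal K^{1/2}\lesssim\Theta^{1/2},\qquad\int_0^T\mu^2\lesssim\Theta,\qquad\int_0^T(\mathcal K\mathcal F+\Gamma^2)\lesssim\Theta^2 .\tag{4.1}
$$

**Step 1: time derivatives.** Take $\varphi=\partial_t^jv$ in (2.12), using A.3 when $j=n$. The boundary term equals $\frac12\frac d{dt}\|\partial_t^j\eta\|_0^2$. Summing over $j\le n$ and using Lemma 2.3, we get
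$$
\sup_{[0,T]}\Big(\|\eta\|_0^2+\sum_{j\le n}\|\partial_t^jv\|_0^2\Big)+\int_0^T\mathcal S^2\lesssim\mathcal E(0)+\Theta^2 .\tag{4.2}
$$

**Step 2: horizontal derivatives.** The tensor $\Xi=S(p,u)-G^3$ satisfies
$$
\partial_tu+\operatorname{div}\Xi=G^1\ \text{ in }\Omega,\qquad\Xi e_3=\eta e_3\ \text{ on }\Sigma.\tag{4.3}
$$
Let $\chi(x_3)$ be a smooth cutoff, equal to $1$ for $x_3\ge-b_-/2$ and to $0$ for $x_3\le-3b_-/4$. Let $\partial$ be $\partial_1^{2n}$ or $\partial_2^{2n}$. Apply $\partial$ to (4.3) and test with $\chi^2\partial u$, which is justified by horizontal mollification:
$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|\chi\partial u\|_0^2&+\int_\Sigma\partial\eta\,\partial u_3+\tfrac12\|\chi\mathbb D\partial u\|_0^2\\
&=\int_\Omega\chi^2\big(\partial G^1\cdot\partial u+\partial p\,\partial G^2-\partial G^3:\nabla\partial u\big)+\int_\Omega2\chi\chi'\,\partial\Xi e_3\cdot\partial u .
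\end{aligned}
$$
After one derivative is moved off $G^1$, the right side is $O(Y\Gamma+Y\|u\|_{2n})$.

On $\Sigma$ we have $u_3=\partial_t\eta+u_h\cdot D\eta$. Integration by parts and the commutator estimate in A.4 give
$$
\Big|\int_\Sigma\partial\eta\,\partial(u_h\cdot D\eta)\Big|\lesssim\|Du\|_{L^\infty}\|\eta\|_{2n}^2+\|D\eta\|_{L^\infty}\|u\|_{2n+1}\|\eta\|_{2n}\lesssim\mathcal K^{1/2}\mathcal E+\mathcal E^{1/2}Y^2 .
$$
Let $\mathcal T=\sum_{i=1}^2\|\chi\partial_i^{2n}u\|_1$. We use Korn's inequality for $\chi\partial u$, the interpolation $\|u\|_{2n}\le\varepsilon Y+C_\varepsilon\mathcal S$, and (4.1)–(4.2). For every $\varepsilon>0$, this yields
$$
\sup_{[0,T]}\|\eta\|_{2n}^2+\int_0^T\mathcal T^2\le\varepsilon\int_0^TY^2+C_\varepsilon\big(\mathcal E(0)+\Theta^{3/2}\big).\tag{4.4}
$$

**Step 3: dissipation of the surface.** Test (4.3) with $\varphi=Rh$:
$$
\int_\Sigma\eta\,D\cdot h=\int_\Omega(G^1-\partial_tu)\cdot\varphi-\int_\Omega(\mathbb Du+G^3):\nabla\varphi .
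$$
The field $\varphi$ is supported where $\chi=1$. By (2.15), $\|\Lambda^{1-2n}\varphi\|_0+\|\Lambda^{-2n}\varphi\|_1\lesssim\|h\|_{3/2-2n}$. Duality therefore gives
$$
\|\nabla\bar\eta\|_{2n-1}\lesssim\|D\eta\|_{2n-3/2}\lesssim\mathcal T+\|u\|_1+\|\partial_tu\|_{2n-1}+\Gamma .\tag{4.5}
$$

**Step 4: synthesis.** By (2.4), $|\partial_t\nabla\bar\eta|_{2n-3}\lesssim|u|_{2n-1}$. Use (2.9) with $k=2n+1$ and $i=1$ to bound $\|\partial_tu\|_{2n-1}$. Insert the result in (4.5), and then use (2.9) with $i=0$. This gives
$$
Y\lesssim\mathcal T+\|\partial_t^nu\|_1+|u|_{2n-1}+\Gamma .
$$
Spatial interpolation gives
$$
|u|_{2n-1}\le\varepsilon|u|_{2n}+C_\varepsilon\sum_{j<n}\|\partial_t^ju\|_0 .\tag{4.6}
$$
With (2.14), we obtain $Y\lesssim\mathcal T+\mathcal S+\delta\mu+\Gamma$. Now (4.1), (4.2) and (4.4) imply
$$
\sup_{[0,T]}\|\eta\|_{2n}^2+\int_0^TY^2\lesssim\mathcal E(0)+\Theta^{3/2}.
$$

By (2.4), $|\eta|_{2n}\lesssim\|\eta\|_{2n}+|u|_{2n-1}$. So Lemma 2.2 with $k=2n$, together with (4.6) and (2.14), gives
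$$
\mathcal E\lesssim\|\eta\|_{2n}^2+\sum_{j\le n}\|\partial_t^jv\|_0^2\lesssim\mathcal E(0)+\Theta^{3/2}.
$$
Finally, A.4 and (4.1) give $\mathcal F(t)\lesssim\mathcal F(0)+t\int_0^tY^2$, and (3.3) bounds $\int_0^T\mathcal D$. ∎

## 5. Global well-posedness and decay in the infinite case

Here $n=10$. We collect the quantities that decay fastest in
$$
P=\|Du\|_{13}+\|\nabla^3u\|_{11}+|\partial_tu|_{12}+\|Dq\|_{12}+\|\nabla^2p\|_{11}+|\partial_tq|_{11}+\|D^2\eta\|_{12}+|\partial_t\eta|_{12},
$$
and we set
$$
\Theta=\Theta(T)=\Theta_0(T)+\sup_{[0,T]}\Big[\langle t\rangle^\lambda\|\eta\|_0^2+\langle t\rangle^{1+\lambda}\big(Y_{14}^2+\|D\eta\|_{13}^2\big)+\langle t\rangle^{2+\lambda}P^2\Big].
$$
In §5.1 and §5.2 we assume that $\Theta$ is small.

Move $(B-I)\partial_tv$ to the right side of (2.11):
$$
\int_\Omega\partial_tv\cdot\varphi+a(v,\varphi)+\int_\Sigma\eta\varphi_3=\int_\Omega f^0\cdot\varphi+f^1:\nabla\varphi,\qquad\partial_t\eta=v_3 .\tag{5.1}
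$$
Let
$$
X=(\nabla\vartheta,\nabla^2\vartheta,\partial_t\vartheta,\partial_t\nabla\vartheta,u),\qquad W=(u,\nabla u,\partial_tu),\qquad W_*=(W,q,\nabla\bar\eta).
$$
Substituting $v=J\mathcal A^Tu$ shows that $f=(f^0,f^1)$ has the form $c(X)W$, with $c$ analytic and $c(0)=0$. The same is true of $u-v$ and $\nabla(u-v)$. Each $G^i$ has the form $c(X)W_*$.

### 5.1. Nonlinear estimates

**Lemma 5.1.** *For $0\le\rho<\lambda$,*
$$
\|\eta\|_{L^\infty}^2+|X|_{7,\infty}^2\lesssim\Theta\langle t\rangle^{-1-\lambda},\qquad|W_*|_{7,\infty}^2\le C(\rho)\,\Theta\langle t\rangle^{-2-\rho}.\tag{5.2}
$$
*Moreover,*
$$
|f|_{15}^2+|u-v|_{15}^2+\Gamma_{14}^2\lesssim\Theta^2\langle t\rangle^{-2-\lambda},\tag{5.3}
$$
$$
\int_0^T\big(\|\mathcal I_\lambda f\|_0^2+\|f\|_{16}^2\big)\lesssim\Theta^2,\qquad\|\mathcal I_\lambda(u-v)\|_1\lesssim\Theta^{1/2}\|u\|_1 .\tag{5.4}
$$

*Proof.* We have $\|\bar\eta\|_{L^\infty}^2\lesssim\|\hat\eta\|_{L^1}^2\lesssim\|\eta\|_0\|D^2\eta\|_0$. Every other term in $|X|_{7,\infty}$ is $O(Y_{14}+P)$ by Sobolev embedding. This proves the first bound in (5.2).

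For the second, let $0<\theta<1$. On each horizontal plane we have $W^{1,2/\theta}\subset L^\infty$ and $\|g\|_{L^{2/\theta}}\lesssim\|g\|_{L^2}^\theta\|Dg\|_{L^2}^{1-\theta}$. By the trace theorem,
$$
\|h\|_{L^\infty(\Omega)}\le C(\theta)\|h\|_2^\theta\|Dh\|_2^{1-\theta}.
$$
For $h=\partial^\alpha W_*$ with $|\alpha|\le7$, we have $\|h\|_2\lesssim Y_{14}$ and $\|Dh\|_2\lesssim P$. Take $\theta=\lambda-\rho$.

Next we interpolate halfway between orders $14$ and $20$. For $t\ge1$ we use A.6 on $[t-1,t]$, and for $t\le1$ the bound on $\mathcal E$ suffices. We get
$$
|\eta|_{17}^2\lesssim\Theta\langle t\rangle^{-\lambda/2},\qquad|u|_{17}^2\lesssim\|u\|_2^2+\|\nabla^3u\|_{14}^2+|\partial_tu|_{15}^2\lesssim\Theta\langle t\rangle^{-1}.
$$
By (2.4), $|X|_{15}\lesssim|\eta|_{17}+|u|_{17}$. So A.5 and (5.2), with $\rho=\lambda/2$, give
$$
|c(X)W|_{15}^2\lesssim|X|_{7,\infty}^2|u|_{17}^2+|X|_{15}^2|W|_{7,\infty}^2\lesssim\Theta^2\langle t\rangle^{-2-\lambda}.
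$$
In the same way, $\Gamma_{14}\lesssim|X|_{7,\infty}Y_{14}+|X|_{15}|W_*|_{7,\infty}$. This proves (5.3).

Since $\lambda<1$, the weight $|\xi|^{-2\lambda}$ is integrable near $0$. Therefore
$$
\|\mathcal I_\lambda(c(X)h)\|_0\lesssim\|c(X)h\|_{L^2_{x_3}L^1_{x_h}}+\|c(X)h\|_0\lesssim\|X\|_2\|h\|_0 .
$$
Also $\|f\|_{16}\lesssim\|X\|_{16}\|W\|_{16}\lesssim\Theta^{1/2}Y$. These two bounds give (5.4). ∎

### 5.2. Decay

**Proposition 5.2.** *With $\mathcal Z=\mathcal Z_0+\Theta^{3/2}$,*
$$
\Theta+\sup_{[0,T]}\big(\|\mathcal I_\lambda u\|_0^2+\|\mathcal I_\lambda\eta\|_0^2\big)+\int_0^T\big(\mathcal D+\|\mathcal I_\lambda u\|_1^2\big)\lesssim\mathcal Z .
$$

*Proof.* By (5.2), Proposition 4.1 applies with $\gamma=\lambda/2$. It bounds $\Theta_0$ and $\int\mathcal D$. Call a quantity *fast* if its square is $O(\mathcal Z\langle t\rangle^{-2-\lambda})$. The quantities in (5.3) are fast.

**Step 1: one frequency at a time.** System (5.1) and the operator $Q$ commute with horizontal Fourier multipliers. Apply Lemma 2.4, with $B=I$, to the projection of the solution onto an arbitrary symmetric set of frequencies. We find, for almost every $\xi$,
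$$
\mathcal L_\xi'+c\big(\|\hat v\|^2+\|\widehat{\nabla v}\|^2+\nu|\hat\eta|^2\big)\le C\|\hat f\|^2,\qquad\nu=\frac{|\xi|^2}{\langle\xi\rangle^3}.\tag{5.5}
$$
Here the norms are those of $L^2(-b,0)$, and $\mathcal L_\xi\simeq\|\hat v\|^2+|\hat\eta|^2$.

Multiply (5.5) by $|\xi|^{-2\lambda}$ and integrate in $\xi$ and $t$. By (5.4), this proves all the claims about $\mathcal I_\lambda$.

Since $\nu\le1$, (5.5) also gives
$$
\mathcal L_\xi(t)\lesssim e^{-c\nu t}\mathcal L_\xi(0)+\int_0^te^{-c\nu(t-s)}\|\hat f(s)\|^2\,ds .
$$
For $m=0,1,2$, let $\omega_m=|\xi|^{2m}\langle\xi\rangle^{28-2m}$. We have $\nu\simeq|\xi|^2$ for $|\xi|\le1$ and $\nu\simeq|\xi|^{-1}$ for $|\xi|\ge1$. Hence
$$
\omega_me^{-c\nu\tau}\lesssim\langle\tau\rangle^{-m-\lambda}\big(|\xi|^{-2\lambda}+\langle\xi\rangle^{31}\big),\qquad\omega_me^{-c\nu\tau}\lesssim\langle\tau\rangle^{-m}\langle\xi\rangle^{30}.
$$
Use the first bound, with (5.4), for the data and for $s\le t/2$. Use the second, with (5.3), for $s\ge t/2$. This gives
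$$
\int\omega_m\mathcal L_\xi(t)\,d\xi\lesssim\mathcal Z\langle t\rangle^{-m-\lambda}+\Theta^2\int_{t/2}^t\langle t-s\rangle^{-m}\langle s\rangle^{-2-\lambda}ds\lesssim\mathcal Z\langle t\rangle^{-m-\lambda}.
$$
So $\|D^m\eta\|_{14-m}$ decays as required for $m=0,1,2$. Moreover, $\|D^iv\|_0$ is fast for $2\le i\le14$.

**Step 2: time derivatives.** Let $\partial^\alpha$ consist of time and horizontal derivatives, with $1\le|\alpha|\le14$. Since $v\in V$,
$$
\partial_t\eta=v_3|_\Sigma=-D\cdot\int_{-b}^0v_h\,dx_3 .\tag{5.6}
$$
Apply $\partial^\alpha$ to (5.1) and test with $\partial^\alpha v$. By (5.6), the boundary term equals $\int_\Omega D\partial^\alpha\eta\cdot\partial^\alpha v_h$. Therefore
$$
\frac d{dt}\|\partial^\alpha v\|_0^2+c\|\partial^\alpha v\|_0^2\lesssim\|D\partial^\alpha\eta\|_0^2+|f|_{14}^2 .
$$
Thus $\|\partial^\alpha v\|_0$ is fast whenever $\|D\partial^\alpha\eta\|_0$ is. In particular, $\|Dv\|_0$ is fast.

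For $j\ge1$, (5.6) gives $\|D\partial_t^jD^i\eta\|_0\lesssim\|\partial_t^{j-1}D^{i+2}v\|_0$. By Step 1 and induction on $j$, all the $\|\partial^\alpha v\|_0$ are fast. By (5.6) and (5.3), so are $|\partial_t\eta|_{12}$ and $\|\partial_t^7u\|_0$.

**Step 3: vertical derivatives.** Estimate (2.9) with $k=14$ and $i=1$ shows that $|\partial_tu|_{12}+|\partial_tq|_{11}$ is fast. With $i=0$, it gives $Y_{14}^2\lesssim\mathcal Z\langle t\rangle^{-1-\lambda}$. Applying $D$ to (2.8) and using A.2, we get
$$
\|Du\|_{13}+\|Dq\|_{12}\lesssim\|\partial_tu\|_{12}+\|D^2\eta\|_{12}+\Gamma_{14},
$$
which is fast.

Finally, write (2.8) as
$$
\nabla p=\Delta u-\partial_tu+G^0,\qquad\partial_3u_3=G^2-D\cdot u_h,
$$
where $G^0=G^1+\nabla G^2+\operatorname{div}G^3$ satisfies $\|G^0\|_{12}\lesssim\Gamma_{14}$. Inserting the second identity into the third component of the first shows that $\|\partial_3p\|_{12}$ is fast. Since $D^2p=D^2q+D^2\bar\eta$, so is $\|\nabla^2p\|_{11}$. Applying $\partial_3$ to the first identity then shows that $\|\partial_3^3u\|_{11}$ is fast. Hence $P$ is fast. ∎

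### 5.3. Proof of Theorem 1.1

The function $\Theta(T)$ is continuous, and $\Theta(0)\lesssim\mathcal Z_0$. By Proposition 5.2, $\Theta\le C(\mathcal Z_0+\Theta^{3/2})$ as long as $\Theta$ is small. For small $\kappa$, it follows that $\Theta\lesssim\mathcal Z_0$ throughout the interval of existence.

In particular, $\mathcal E\le\kappa_0$ there, and $\mathcal F$ is bounded on bounded intervals. The values of a solution at any time are compatible data. So Proposition 3.1 extends the solution by steps whose length is bounded below on bounded intervals, and the solution is global. It is unique by Proposition 3.2.

Since $\mathcal E_{7,1}\lesssim Y_{14}^2+\|D\eta\|_{13}^2+P^2$ and $\mathcal E_{7,2}\lesssim P^2$, the stated estimates follow from Proposition 5.2 and (5.2). ∎

## 6. Global well-posedness and decay in the periodic case

*Proof of Theorem 1.2.* Let $k=2N+4\le2n$, and set
$$
\Theta=\Theta_0(T)+\sup_{[0,T]}\langle t\rangle^{4N-8}\big(|u|_k^2+|p|_{k-1}^2+|\eta|_k^2\big),\qquad\mathcal Z=\mathcal Z_0+\Theta^{3/2}.
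$$
Assume that $\Theta$ is small. Since $4N-8\ge4$, we have $\mathcal K\lesssim\Theta\langle t\rangle^{-4}$. Proposition 4.1 gives $\Theta_0+\int\mathcal D\lesssim\mathcal Z$.

Because $\partial_t\eta=v_3$ with $v\in V$, the mean of $\eta$ stays zero. Thus $\|\eta\|_{-1/2}\lesssim\|D\eta\|_{-3/2}$ and $\|\eta\|_0+\|p\|_0\lesssim Y$.

Apply Lemma 2.4 to (2.11), and absorb $\|\mathfrak r(v,\cdot)\|_{V^*}\lesssim\delta\|v\|_1$:
$$
\mathcal L'+c\big(\|v\|_1^2+\|\eta\|_{-1/2}^2\big)\le0 .
$$
Interpolating between $H^{-1/2}$ and $H^{2n}$ and using $\mathcal E\lesssim\mathcal Z$, we get
$$
\mathcal L\lesssim\big(\|v\|_1^2+\|\eta\|_{-1/2}^2\big)^{\frac{4n}{4n+1}}\mathcal Z^{\frac1{4n+1}} .
$$
Hence $\mathcal L'+c\,\mathcal Z^{-1/(4n)}\mathcal L^{1+1/(4n)}\le0$, which integrates to
$$
\|u\|_0^2+\|\eta\|_0^2\lesssim\mathcal L\lesssim\mathcal Z\langle t\rangle^{-4n}.
$$
Now apply A.6 on $[t-1,t]$, between orders $0$ and $2n$. For $t\le1$, the bound on $\mathcal E$ suffices. We obtain
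$$
|u|_k^2+|\eta|_k^2\lesssim\mathcal Z\langle t\rangle^{-2(2n-k)}=\mathcal Z\langle t\rangle^{-(4N-8)}.
$$
Lemma 2.2 gives $|p|_{k-1}\lesssim|u|_k+|\eta|_k$. Thus $\Theta\lesssim\mathcal Z_0+\Theta^{3/2}$, and we conclude as in §5.3. ∎

## Appendix. Analytic tools

Items A.1–A.4 are classical linear facts.

**A.1. Function spaces** ([B1, §§2–3], [LM]).

- Korn's inequality $\|u\|_1\lesssim\|\mathbb Du\|_0$ holds when $u|_{\Sigma_b}=0$.
- $V_0$ consists of the divergence-free $L^2$ fields with zero normal trace on $\Sigma_b$.
- For $k\ge1$, $L^2(0,T;H^{k+1})\cap H^1(0,T;H^{k-1})\subset C([0,T];H^k)$.
- By Plancherel's theorem, $\|\bar\eta\|_k\lesssim\|\eta\|_{k-1/2}$ and $\|\nabla\bar\eta\|_k\lesssim\|D\eta\|_{k-1/2}$ for $k\ge0$.

**A.2. The Stokes problem** ([ADN], [SS], [B1, Lemma 3.3]). For $k\ge2$, the map
$$
(u,q)\mapsto\big(\operatorname{div}S(q,u),\ \operatorname{div}u,\ S(q,u)e_3|_\Sigma\big)
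$$
is an isomorphism from $\{u\in H^k:u|_{\Sigma_b}=0\}\times H^{k-1}$ onto $H^{k-2}\times H^{k-1}\times H^{k-3/2}(\Sigma)$.

**A.3. Lions' theorem** ([L], [Sh, §III.3]). Let $B(t)$ be symmetric, bounded, uniformly positive and Lipschitz in $t$. For $f\in L^2(0,T;V^*)$ and $y_0\in V_0$, there is a unique $y\in L^2(0,T;V)\cap C([0,T];V_0)$ with $y(0)=y_0$ and
$$
(By)'-B'y+a(y,\cdot)=f\quad\text{in }V^* .
$$
It satisfies $\frac d{dt}\int By\cdot y+2a(y,y)=2\langle f,y\rangle+\int B'y\cdot y$.

**A.4. Transport** ([BCD, Ch. 3], [KP]). Let $s>2$, $\eta_0\in H^s(\Sigma)$ and $g,h\in L^1(0,T;H^s(\Sigma))$. Then $\partial_t\eta+g\cdot D\eta=h$ has a unique solution in $C([0,T];H^s)$, and
$$
\|\eta(t)\|_s\le\|\eta_0\|_s+C\int_0^t\big(\|Dg\|_{L^\infty}\|\eta\|_s+\|g\|_s\|D\eta\|_{L^\infty}+\|h\|_s\big).
$$
For a derivative $\partial$ of integer order $s$,
$$
\|[\partial,g]D\eta\|_0\lesssim\|Dg\|_{L^\infty}\|\eta\|_s+\|g\|_s\|D\eta\|_{L^\infty}.
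$$
Interpolating the $L^2$ and $H^1$ bounds for the solution operator also gives
$$
\|\eta(t)\|_{1/2}\lesssim e^{C\int_0^t\|Dg\|_{L^\infty}}\Big(\|\eta_0\|_{1/2}+\int_0^t\|h\|_{1/2}\Big).
$$

**A.5. Products.** *For $l\ge2$ and $k\le l$,*
$$
|fg|_k\lesssim|f|_l|g|_k,\qquad|fg|_k\lesssim|f|_{\lfloor k/2\rfloor,\infty}|g|_k+|f|_k|g|_{\lfloor k/2\rfloor,\infty}.
$$
*If $c$ is analytic near $0$ and $c(0)=0$, then $|c(X)|_l\lesssim|X|_l$ and $|c(X)|_{l,\infty}\lesssim|X|_{l,\infty}$ whenever the right sides are small.*

*Proof.* Expand by Leibniz's rule. For the first bound, estimate $\partial^\alpha f\,\partial^{\alpha'}g$ in $L^\infty\times L^2$, $L^4\times L^4$ or $L^2\times L^\infty$, according as $|\alpha|\le l-2$, $|\alpha|=l-1$ or $|\alpha|=l$. For the second, put the factor of lower order in $L^\infty$. Both $|\cdot|_l$ and $|\cdot|_{l,\infty}$ are thus algebra norms, so the last claim follows by summing the power series of $c$. ∎

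**A.6. Parabolic interpolation.** *Let $l<L$ be even, let $l\le k\le L$, and let $I$ be a time interval of length one. With $A_j=\sup_I|f|_j$,*
$$
A_k\lesssim A_L\,(A_l/A_L)^{\frac{L-k}{L-l}} .
$$

*Proof.* If $2j\le l$, interpolate $\partial_t^jf$ between $H^{l-2j}$ and $H^{L-2j}$. If $l<2j\le k$, apply the Landau–Kolmogorov inequality on $I$ to the $L^2$-valued function $\partial_t^{l/2}f$. It gives $\|\partial_t^jf\|_0\lesssim A_L(A_l/A_L)^{(L-2j)/(L-l)}$. Now interpolate between $L^2$ and $H^{L-2j}$. ∎
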